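\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed]{algorithm2e}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Private and robust convex optimization under a covariance bound:\\ the optimal rate in polynomial time}
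\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a polynomial-time algorithm for stochastic convex optimization which satisfies pure $\eps$-differential privacy and tolerates heavy tails and a proportion $\eta$ of adversarial outliers. Suppose that the stochastic subgradients have covariance at most $\sigma^2I_d$ and that the domain has diameter $D$. From $N$ observations, with probability at least $1-\beta$, the excess risk is at most an absolute constant times
\begin{equation}\label{eq:rate}
\sigma D\left(\sqrt{\frac{d+\log(1/\beta)}{\eps N}}+\sqrt{\eta}\right).
\end{equation}
This rate is minimax optimal, with no logarithmic loss. The losses need not be smooth, and the Lipschitz constant of the risk enters only through its logarithm, in the minimal sample size. We also obtain the fast rate under quadratic growth and treat moments of order $p\in(1,2]$. The algorithm runs the exponential mechanism on a semidefinite lifting of the losses which is both convex and bounded. The Gaussian rounding argument of Depersin and Lecu\'e shows that this lifting does not degrade the rate.
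\end{abstract}

\noindent\textbf{AMS subject classification:} 62F35, 68P27, 90C15\\
\textbf{Keywords:} Differential privacy, robustness, heavy tails, stochastic convex optimization.

\section{Introduction on the private stochastic convex optimization problem}
\label{sec:intro}

Many estimation and learning tasks consist in minimizing a risk $F(y)=\E f(y,Z)$ over a convex set $W\subset\bR^d$, where $f(\cdot,z)$ is convex and the law of $Z$ is known only through $N$ observations. The quality of an output $\hat x$ is its excess risk $F(\hat x)-F^*$, with $F^*=\min_WF$. The case of heavy-tailed gradients has been studied both in robust statistics and in differential privacy. These two fields measure the size of a gradient in different ways.

In robust statistics the standard hypothesis is \emph{directional}: the gradient noise has variance at most $\sigma^2$ in every direction, although its Euclidean norm may be of order $\sigma\sqrt d$. For mean estimation, this is enough to reach the subgaussian rate \cite{LM19}, even in polynomial time \cite{Hop20}. Depersin and Lecu\'e \cite{DL} gave a fast algorithm which also resists outliers, building on the semidefinite program of \cite{CDG19}. Without privacy, comparable results are known for convex optimization: see \cite{GLZW24} for outliers and \cite{Z26} for deviation bounds.

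An algorithm is \emph{$\eps$-differentially private} ($\eps$-DP, or purely private) if replacing one observation multiplies the probability of any set of outputs by at most $e^\eps$ \cite{DMNS06}. Private convex optimization is well understood when all the losses have a common Lipschitz bound \cite{BST14,BFTT19,FKT20,ALD21}. Heavy tails were first treated through coordinate-wise moments \cite{WXDX20,KLZ22}, then through moments of the \emph{norm} \cite{LR23}, such as $G_2^2=\E\sup_{y}\norm{\nabla f(y,Z)}^2$. In terms of $G_2$, and up to logarithms, the optimal excess risk is
\begin{equation}\label{eq:known}
G_2D\,\frac{d^{1/4}}{\sqrt{\eps N}}\quad\text{under approximate privacy \cite{ALT24},}\qquad
G_2D\sqrt{\frac{d}{\eps N}}\quad\text{under pure privacy \cite{Low26a}.}
\end{equation}
For noise with identity covariance we have $G_2\geq\sqrt d$. The bounds \eqref{eq:known} then require at least $d^{3/2}/(\eps\alpha^2)$ and $d^2/(\eps\alpha^2)$ observations to reach an excess risk $\alpha$ on the unit ball.

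Sharp private rates under directional moments are known for mean estimation \cite{KSU20,Low26b}. The closest result to ours is due to Hopkins, Kamath and Majid.

\begin{Theorem}[Theorem~1.2, \cite{HKM22}]\label{theo:hkm}
There is a polynomial-time $\eps$-DP algorithm with the following property. Consider $N$ i.i.d.\ vectors with covariance at most $I_d$ and a mean of norm at most $R_0$, of which a proportion $\eta$ has been corrupted. The algorithm estimates the mean within $\alpha+O(\sqrt\eta)$ with probability $1-\beta$, provided that
\[
N\geq\tilde O\left(\frac{d+\log(1/\beta)}{\alpha^2\eps}+\frac{d\log R_0+\min(d,\log R_0)\log(1/\beta)}{\eps}\right).
\]
\end{Theorem}

One can use Theorem~\ref{theo:hkm} to estimate the gradients in a descent method. However, a non-smooth $1$-Lipschitz risk needs $\alpha^{-2}$ iterations and pure privacy costs add up linearly, which leads to $\tilde O(d/(\eps\alpha^4))$ observations. To our knowledge, it has remained open whether general convex losses can be minimized privately and in polynomial time with the $d/(\eps\alpha^2)$ observations that suffice for a mean.

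We show that they can. The main tool comes from \cite[Proposition~1]{DL}, which does not concern privacy: a bound on the number of large projections, valid in all directions, extends to all positive semidefinite matrices $M$ of trace one, because $M$ can be replaced by a Gaussian vector with covariance $M$. We work under the following assumption.

\begin{Assumption}\label{assum}
The set $W$ is convex and compact, has diameter at most $D$ and contains a known ball $B(x_0,\rho)$. For every $z$ in the observation space $\cZ$, the function $f(\cdot,z):W\to\bR$ is convex and has a subgradient $\nabla f(y,z)$, measurable in $(y,z)$, at every $y\in W$. Moreover:
\begin{enumerate}
\item The data $Z_1,\ldots,Z_N$ are obtained from i.i.d.\ copies $\tilde Z_1,\ldots,\tilde Z_N$ of $Z$ by an adversary who sees them all and replaces at most $\eta N$ of them by arbitrary elements of $\cZ$.
\item The risk $F$ is finite. With $\nabla F(y)=\E\nabla f(y,Z)$, there is $p\in(1,2]$ such that for all $y\in W$ and $v\in\bR^d$,
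\[
\norm{\nabla F(y)}\leq G\qquad\text{and}\qquad \E\,|\inr{\nabla f(y,Z)-\nabla F(y),v}|^p\leq\sigma^p\norm v^p .
\]
\item For some minimizer $x^*$ and some $\mu\geq0$, we have $F(y)-F^*\geq\frac\mu2\norm{y-x^*}^2$ on $W$.
\end{enumerate}
\end{Assumption}

The third item is void when $\mu=0$. The parameters $p,\sigma,G,\mu,\eta,D$ are given to the algorithm. Running time counts operations on real numbers, uniform and Gaussian draws, evaluations of $f$ and $\nabla f$, and Euclidean projections $\Pi_W$ onto $W$. The letters $C,c$ denote positive absolute constants which may change from line to line, and $B$ is the closed Euclidean unit ball.

Section~\ref{sec:main} describes the algorithm and states the main result. Section~\ref{sec:stat} analyzes an ideal version in which all draws are exact. Section~\ref{sec:comp} shows how to approximate these draws, and Section~\ref{sec:final} completes the proof. Section~\ref{sec:lower} gives the matching lower bound.

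\section{Construction of the algorithm and main result}
\label{sec:main}

The exponential mechanism \cite{MT07} draws $\theta$ with density proportional to $\exp(-aS(\theta))$. It is $2ab$-DP if one observation can change the score $S$ by at most $b$, and it can be run in polynomial time if $S$ is convex \cite{BST14}. We therefore need a surrogate for each loss which is both bounded and convex. Clipping the values of the loss destroys convexity. A Lipschitz extension preserves convexity, but it truncates gradients according to their norm, and this costs a factor $\sqrt d$.

Following \cite{HKM22}, we take as score the value of a convex program with a matrix variable. Our program is easiest to understand for a linear loss $\inr{\zeta,\theta}$. On the convex set $\{(\theta,M):M\succeq\theta\theta^\top\}$, the function
\[
\max\{-1,\ \inr{\zeta,\theta}-\zeta^\top M\zeta\}
\]
is convex. It is also at most $1/4$ for every $\zeta$, since $\zeta^\top M\zeta\geq\inr{\zeta,\theta}^2$. If we sum over the data and minimize over $M$ of bounded trace, the error caused by the quadratic terms is governed by
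\begin{equation}\label{eq:Q}
Q(\zeta_1,\ldots,\zeta_N)=\max_{M\succeq0,\ \Tr(M)\leq1}\ \sum_{i=1}^N\min\{\zeta_i^\top M\zeta_i,1\}.
\end{equation}
Since $\min\{q,1\}=\min_{0\leq w\leq1}(wq+1-w)$, this is the max-min program of \cite{CDG19,DL}, with a penalty in place of the constraint on the total weight. Gaussian rounding shows that the maximum over $M$ costs an additive term of order $d$, although $M$ has about $d^2$ entries.

We now define the score for general losses. It depends on a current point $x\in W$, a radius $r\in(0,D]$ and a scale $\gamma\in(0,1]$. Set
\[
V=\{u\in B:x+ru\in W\},\qquad \ell_z(u)=\frac{\gamma^{1/p}}{\sigma r}\big(f(x+ru,z)-f(x,z)\big)\quad(u\in V).
\]
The convex set $V$ contains $(W-x)/D$, hence both $0$ and the ball $B(o,\rho/D)$ with $o=(x_0-x)/D$. Call $z$ \emph{tame} if $\ell_z\leq G/\sigma+2d$ at the $2d$ points $o\pm(\rho/D)e_k$, where $(e_k)$ is the canonical basis. This notion serves only to bound the running time. For $\theta\in2B$ let
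\[
\cM(\theta)=\{M:\ M\succeq\theta\theta^\top+I_d/d,\ \Tr(M)\leq6\}.
\]
For an integer $\tau$, a matrix $M\in\cM(\theta)$ and a tame $z$, put
\begin{equation}\label{eq:psi}
\psi_{z,\tau}(\theta,M)=\max\Big\{-4,\ \inf_{w\in[0,1],\,u\in V}\big[w(\ell_z(u)-\tau)+4(1-w)+(\theta-wu)^\top M^{-1}(\theta-wu)\big]\Big\},
\end{equation}
and put $\psi_{z,\tau}=-4$ if $z$ is not tame. The score is
\begin{equation}\label{eq:score}
S_\tau(\theta)=\inf_{M\in\cM(\theta)}\sum_{i=1}^N\psi_{Z_i,\tau}(\theta,M).
\end{equation}
For $w=1$, the infimum in \eqref{eq:psi} is a Moreau envelope of the loss, in a metric shared by all the observations. The choice $w=0$ discards the observation at a bounded price. The level $\tau$ has to be close to the minimum of $\E\ell_Z$, so that the truncations are rarely active. We select it privately among the integers of $[-T,T]$, where $T=\lceil G/\sigma\rceil+2$.

\medskip
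\begin{algorithm}[H]
Draw an integer $\tau\in[-T,T]$ with probability proportional to $\exp\big(-a\max\{S_{\tau+1}(0),-S_\tau(0)\}\big)$\;
Draw $\theta\in B$ with density proportional to $\exp(-aS_\tau(\theta))$\;
\Return $x+r\theta$\;
\caption{\texttt{Step}$(x,r,\gamma,a)$}
\end{algorithm}
\medskip

The output of \texttt{Step} need not have a small risk, but it is close to a point which does. We therefore move there, halve the radius and repeat, as in the geometric descent of \cite{DL} and the private localization schemes of \cite{FKT20,ALD21}. The details are in Algorithms~\ref{algo:ideal} and~\ref{algo:final}. To state the result, set
\[
t=\log(1/\beta),\qquad \kappa=\log(e+G/\sigma),\qquad \Delta=\frac{d+t}{\eps N}+\eta,\qquad R=\sigma\Delta^{1-1/p}.
\]

\begin{Theorem}\label{theo:main}
There are absolute constants $C_0,C$ such that the following holds under Assumption~\ref{assum}. Let $\eps\in(0,1]$ and $\beta\in(0,1/2]$, and suppose that
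\begin{equation}\label{eq:burn}
\eta\leq1/C_0\qquad\text{and}\qquad \eps N\geq C_0\,\kappa\,(d+\kappa+t).
\end{equation}
Algorithm~\ref{algo:final} is $\eps$-DP on $\cZ^N$ and runs in time $\poly(N,\log(D/\rho))$ on every dataset. With probability at least $1-\beta$, its output $\hat x\in W$ satisfies
\[
F(\hat x)-F^*\leq C\min\{DR,\ R^2/\mu\}.
\]
\end{Theorem}

For $p=2$ and $\mu=0$ this is \eqref{eq:rate}. When $G$, $\sigma$ and $D$ are of order one and there are no outliers, an excess risk $\alpha$ is reached with $O((d+t)/(\eps\alpha^2))$ observations. This improves the three sample sizes of Section~\ref{sec:intro}, namely $d^2/(\eps\alpha^2)$ and $d/(\eps\alpha^4)$ for pure privacy and $d^{3/2}/(\eps\alpha^2)$ for approximate privacy. One may always take $\sigma=G=G_2$, so the pure privacy bound in \eqref{eq:known} also follows, without logarithmic factors. The same gain appears for the mean.

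\begin{Corollary}\label{coro:mean}
In the setting of Theorem~\ref{theo:hkm}, let $\eta\leq1/C_0$ and $1\leq\log R_0\leq d$. A polynomial-time $\eps$-DP algorithm has error at most $\alpha+C\sqrt\eta$ with probability $1-\beta$ as soon as $N\geq C(d+t)(\alpha^{-2}+\log R_0)/\eps$.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{theo:main} to $f(y,z)=\norm y^2/2-\inr{y,z}$ on $W=R_0B$, with $p=2$, $\sigma=\mu=1$ and $G=2R_0$. Here $F(y)-F^*=\norm{y-\E Z}^2/2$.
\end{proof}

\begin{Remark}[Scope of the result]
If $G\leq\sigma$, condition \eqref{eq:burn} only asks that $\Delta$ be smaller than a constant, and otherwise the bound $CDR$ is trivial. For large $G/\sigma$, a sample size of order $\kappa d/\eps$ is necessary (Remark~\ref{rem:burn}). We do not claim that \eqref{eq:burn} is optimal when $t$ or $\kappa$ is much larger than $d$. The running time is a polynomial of large degree. Moments of order $p>2$, which \cite{ALT24,Low26a} exploit in the norm model, do not improve our bound.
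\end{Remark}

\section{Proof of the statistical guarantee in Theorem~\ref{theo:main}}
\label{sec:stat}

We begin with the bound on \eqref{eq:Q}. It is an exponential-moment form of \cite[Proposition~1]{DL}. The proof combines their Gaussian rounding with the PAC-Bayesian change of measure used by Catoni and Giulini \cite{CG17}.

\begin{Proposition}\label{prop:round}
Let $\zeta_1,\ldots,\zeta_N$ be independent vectors of $\bR^d$ such that $\E|\inr{\zeta_i,v}|^p\leq\gamma\norm v^p$ for all $v$. Then $\E\exp(Q(\zeta_1,\ldots,\zeta_N)/2)\leq\exp(d+6N\gamma)$.
\end{Proposition}

\begin{proof}
Let $k=d+8N\gamma$, $\pi=\cN(0,I_d/k)$ and $h(v)=\sum_i\min\{\inr{\zeta_i,v}^2,1\}$. Given $M\succeq0$ with $\Tr(M)\leq1$, let $\pi_M=\cN(0,M+I_d/k)$. If $g$ is a standard Gaussian variable and $s\geq0$, then
\[
\E\min\{sg^2,1\}\geq\min\{s,1\}\,\E\min\{g^2,1\}\geq\tfrac12\min\{s,1\}.
\]
Hence $\frac12\sum_i\min\{\zeta_i^\top M\zeta_i,1\}\leq\int h\,d\pi_M$. The Kullback--Leibler divergence of $\pi_M$ from $\pi$ is $\frac12(k\Tr(M)-\log\det(I_d+kM))\leq k/2$. The Donsker--Varadhan inequality therefore gives $Q/2\leq k/2+\log\int e^h\,d\pi$.

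Next, $\E\min\{\inr{\zeta_i,v}^2,1\}\leq\gamma\norm v^p\leq\gamma(1+\norm v^2)$, and $e^s\leq1+2s$ on $[0,1]$. By independence, $\E e^{h(v)}\leq\exp(2N\gamma(1+\norm v^2))$. Thus
\[
\E e^{Q/2}\leq e^{k/2+2N\gamma}(1-4N\gamma/k)^{-d/2}\leq e^{k/2+2N\gamma}\,2^{d/2}\leq e^{d+6N\gamma}.\qedhere
\]
\end{proof}

Scalar terms are handled by an elementary truncation bound.

\begin{Lemma}\label{lem:scalar}
Let $X$ be a centered random variable with $\E|X|^p\leq21\gamma$. Let $\cG$ be an event with $\bP[\cG^c]\leq21\gamma$ on which $|X|\leq1$. Then $\E\exp(X\one_\cG+9\cdot\one_{\cG^c})\leq e^{C\gamma}$.
\end{Lemma}

\begin{proof}
By H\"older's inequality, $|\E X\one_\cG|=|\E X\one_{\cG^c}|\leq21\gamma$. Also $\E X^2\one_\cG\leq\E|X|^p$. Since $e^s\leq1+s+s^2$ on $[-1,1]$, the expectation is at most $1+42\gamma+21e^9\gamma$.
\end{proof}

We now fix $(x,r,\gamma)$. The next lemma holds for every dataset.

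\begin{Lemma}\label{lem:det}
Each $\psi_{z,\tau}$ takes values in $[-4,5]$, so replacing one observation changes $S_\tau(\theta)$ by at most $9$. The score is non-increasing in $\tau$, convex on $2B$ and $9N$-Lipschitz on $B$. In particular, \textup{\texttt{Step}}$(x,r,\gamma,a)$ is $36a$-DP.
\end{Lemma}

\begin{proof}
Taking $w=0$ in \eqref{eq:psi} gives $4+\theta^\top M^{-1}\theta\leq5$, because $M\succeq\theta\theta^\top$. Monotonicity follows from $w\geq0$. For convexity, use the variable $v=wu$. The perspective $w\ell_z(v/w)$, set to $0$ at $(0,0)$, is convex on $\{(v,w):0\leq w\leq1,\ v\in wV\}$. The function $(\theta-v)^\top M^{-1}(\theta-v)$ is jointly convex, and $\{(\theta,M):M\in\cM(\theta)\}$ is a convex set. Partial minimization, maxima and sums preserve convexity. A convex function with oscillation at most $9N$ on $2B$ is $9N$-Lipschitz on $B$. Finally, \texttt{Step} consists of two exponential mechanisms, each of which is $18a$-DP.
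\end{proof}

Let $\bar\ell=\E\ell_Z$, and let $\bar\ell^*=\bar\ell(u^*)$ be its minimum on $V$. Since $F$ is $G$-Lipschitz, $|\bar\ell|\leq G/\sigma$ on $V$. For all $u\in V$ and $v\in\bR^d$,
\begin{equation}\label{eq:mom}
\norm{\inr{\nabla\ell_Z(u)-\nabla\bar\ell(u),v}}_{L_p}\leq\gamma^{1/p}\norm v,\qquad \norm{\ell_Z(u)-\bar\ell(u)}_{L_p}\leq\gamma^{1/p}.
\end{equation}
The first bound is Assumption~\ref{assum} after rescaling. The second follows from $\ell_z(u)=\int_0^1\inr{\nabla\ell_z(su),u}\,ds$ and Minkowski's inequality. By Markov's inequality, $Z$ fails to be tame with probability at most $2d\gamma/(2d)^p\leq\gamma$.

We compare the score with the deterministic function
\[
\Phi(\theta)=\min_{u\in V}\Big[\bar\ell(u)-\bar\ell^*+\frac{\norm{\theta-u}^2}{24}\Big].
\]
It is convex and non-negative, and $\Phi(u^*)=0$. Choosing $u=u^*$ shows that $\Phi(0)\leq1/24$ and $\Phi\leq1/6$ on $B$. Write $m_\tau=\bar\ell^*-\tau$, and let $\Xi_\tau(\theta)$ be the smallest non-negative number such that
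\begin{equation}\label{eq:sandwich}
N\big(m_\tau+\Phi(\theta)\big)-\Xi_\tau(\theta)\ \leq\ S_\tau(\theta)\ \leq\ N\big(m_\tau+24\,\Phi(\theta)\big)+\Xi_\tau(\theta).
\end{equation}
We write $\tilde S_\tau$ and $\tilde\Xi_\tau$ for the same quantities computed on the clean sample $(\tilde Z_i)$.

\begin{Proposition}\label{prop:point}
If $N\gamma\geq d$ and $|m_\tau|\leq3$, then $\E\exp(\tilde\Xi_\tau(\theta)/36)\leq e^{CN\gamma}$ for every $\theta\in B$.
\end{Proposition}

\begin{proof}
Fix $\theta$ and write $m=m_\tau$, $\Phi=\Phi(\theta)$ and $\psi=\psi_{Z,\tau}(\theta,M)$.

\emph{Upper bound on the score.} Let $u$ attain the minimum defining $\Phi$, let $v$ be a unit vector with $\theta-u\in\bR v$, and take $M=\theta\theta^\top+vv^\top+I_d/d\in\cM(\theta)$. Then $(\theta-u)^\top M^{-1}(\theta-u)\leq\norm{\theta-u}^2$. Set
\[
m'=\bar\ell(u)-\tau+\norm{\theta-u}^2\in[m,m+24\Phi],\qquad X=\ell_Z(u)-\bar\ell(u).
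\]
The choice $w=1$ gives $\psi\leq\max\{-4,m'+X\}$. As $m'\geq-3$, we get $\psi\leq m'+X$ when $|X|\leq1$, and $\psi\leq5\leq m'+9$ otherwise. By \eqref{eq:mom}, Lemma~\ref{lem:scalar} and independence,
\begin{equation}\label{eq:up}
\E\exp\big(\tilde S_\tau(\theta)-N(m+24\Phi)\big)\leq e^{CN\gamma}.
\end{equation}

\emph{An affine minorant.} On $V$, the function $\bar\ell$ is the supremum of its tangents $u\mapsto\bar\ell(u')+\inr{\nabla\bar\ell(u'),u-u'}$, $u'\in V$. By the minimax theorem on the compact convex set $V$, some finite convex combination $A$ of these tangents satisfies
\begin{equation}\label{eq:A}
A(u)-\bar\ell^*+\norm{\theta-u}^2/24\geq\Phi-\gamma\qquad\text{for all }u\in V.
\end{equation}
The points and weights of this combination are deterministic. The same combination of the tangents of $\ell_Z$ is a minorant of $\ell_Z$, which we write as $A(u)+\chi+\inr{\zeta,u}$. The scalar $\chi$ and the vector $\zeta$ are centered. By \eqref{eq:mom} and the triangle inequality,
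\[
\norm\chi_{L_p}\leq2\gamma^{1/p},\qquad\norm{\inr{\zeta,v}}_{L_p}\leq\gamma^{1/p}\norm v\quad\text{for all }v.
\]

\emph{Lower bound on the score.} Fix $M\in\cM(\theta)$, $w\in[0,1]$ and $u\in V$, and let $P=(\theta-wu)^\top M^{-1}(\theta-wu)$. Since $4-m\geq1$, the bracket in \eqref{eq:psi} is at least
\[
m+(1-w)+w\chi+\big[w(A(u)-\bar\ell^*)+P/2\big]+\big[\inr{\zeta,wu}+P/2\big].
\]
We have $M\preceq6I_d$, so that
\[
\frac{\norm{\theta-u}^2}{24}\leq\frac{\norm{\theta-wu}^2+(1-w)^2}{12}\leq\frac P2+\frac{1-w}{12}.
\]
Together with \eqref{eq:A} and $\Phi\leq1/6$, this shows that the first square bracket is at least $\Phi-\gamma-(1-w)/4$. By completing the square, the second is at least $\inr{\zeta,\theta}-\zeta^\top M\zeta/2$. With $X=\chi+\inr{\zeta,\theta}$ and $q=\zeta^\top(M/6)\zeta$, the bracket in \eqref{eq:psi} is therefore at least
\[
m+\Phi-\gamma+X-3q+(1-w)(3/4-\chi).
\]
Let $\cG$ be the event that $Z$ is tame, $|\chi|\leq1/2$ and $|\inr{\zeta,\theta}|\leq1/2$. It does not depend on $M$, and $\bP[\cG^c]\leq(1+16+4)\gamma$. On $\cG$ we have just shown that $\psi\geq m+\Phi-\gamma+X-3q$, and we also have $\psi\geq-4\geq m+\Phi+X-9$. Outside $\cG$ we have $\psi\geq-4\geq m+\Phi-9$. In all cases,
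\[
m+\Phi-\psi\leq\gamma+Y+9\min\{q,1\},\qquad\text{where }Y=-X\one_\cG+9\cdot\one_{\cG^c}.
\]
We sum over the clean sample and take the supremum over $M$. Since $\Tr(M/6)\leq1$,
\[
N(m+\Phi)-\tilde S_\tau(\theta)\leq N\gamma+\sum_{i=1}^NY_i+9\,Q(\zeta_1,\ldots,\zeta_N).
\]
Lemma~\ref{lem:scalar}, Proposition~\ref{prop:round} and the inequalities of Cauchy--Schwarz and Jensen give
\[
\E\exp\Big(\frac{N(m+\Phi)-\tilde S_\tau(\theta)}{36}\Big)\leq e^{N\gamma/36}\big(\E e^{Y}\big)^{N/36}\big(\E e^{Q/2}\big)^{1/2}\leq e^{CN\gamma}.
\]
Combining this with \eqref{eq:up} and using $N\gamma\geq1$ proves the claim.
\end{proof}

Proposition~\ref{prop:point} is not uniform in $\theta$. This is enough, because the exponential mechanism depends on the score only through integrals. No net of $B$ is needed, and this is how we avoid logarithmic factors.

\begin{Proposition}\label{prop:step}
There are absolute constants $K,\gamma_0>0$ such that the following holds. Let $\eta\leq\gamma\leq\gamma_0$, $a\leq1/36$ and $aN\gamma\geq d$. There is an event $\cE(x,r,\gamma,a)$, depending only on the clean sample and of probability at least $1-5e^{-N\gamma}$, with this property. On that event, whatever the outliers, with probability at least $1-e^{-aN\gamma}-(2T+1)e^{-aN/2}$ over the draws of \textup{\texttt{Step}}$(x,r,\gamma,a)$, its output is within distance $r/8$ of a point $y\in W$ such that
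\begin{equation}\label{eq:success}
F(y)\leq\min_{W\cap B(x,r)}F+K\sigma r\gamma^{1-1/p}.
\end{equation}
\end{Proposition}

\begin{proof}
\emph{The event.} Let $I_1=\int_Be^{-aN\Phi/2}$ and $I_2=\int_Be^{-24aN\Phi}$, and let $\nu_1,\nu_2$ be the probability measures on $B$ with densities $e^{-aN\Phi/2}/I_1$ and $e^{-24aN\Phi}/I_2$. Let $\nu_3$ be the Dirac mass at $0$ and $\nu=(\nu_1+\nu_2+\nu_3)/3$. Set $\tau_0=\lceil\bar\ell^*\rceil$. The five integers $\tau$ with $|\tau-\tau_0|\leq2$ lie in $[-T,T]$ and satisfy $|m_\tau|\leq3$. With $C$ as in Proposition~\ref{prop:point}, let $\cE(x,r,\gamma,a)$ be the event that $\int e^{\tilde\Xi_\tau/36}d\nu\leq e^{(C+1)N\gamma}$ for these five values. Fubini's theorem and Markov's inequality give the stated probability.

We work on this event. By Lemma~\ref{lem:det}, $\Xi_\tau\leq\tilde\Xi_\tau+9N\gamma$. As $36a\leq1$, Jensen's inequality gives an absolute constant $C_1$ such that, for the five values of $\tau$,
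\begin{equation}\label{eq:event}
\int e^{a\Xi_\tau}d\nu_i\leq e^{C_1aN\gamma},\qquad i=1,2,3.
\end{equation}
We take $K=4C_1+10$ and $\gamma_0=1/(1536K)$.

\emph{The level.} The case $i=3$ reads $\Xi_\tau(0)\leq C_1N\gamma\leq N/2$. We have $m_{\tau_0-2}\geq1$, $m_{\tau_0+2}\leq-2$ and $0\leq24\Phi(0)\leq1$. So \eqref{eq:sandwich} gives $S_{\tau_0-2}(0)\geq N/2$ and $S_{\tau_0+2}(0)\leq-N/2$. By monotonicity, $\max\{S_{\tau+1}(0),-S_\tau(0)\}$ is non-positive for some $\tau\in[\tau_0-2,\tau_0+1]$, and it is at least $N/2$ outside this interval. The first draw thus falls in this interval, except with probability at most $(2T+1)e^{-aN/2}$.

\emph{The point.} Fix such a $\tau$. By \eqref{eq:sandwich}, \eqref{eq:event} and Jensen's inequality,
\begin{align*}
\int_{B\cap\{\Phi>K\gamma\}}e^{-a(S_\tau-Nm_\tau)}&\leq e^{-KaN\gamma/2}\,I_1\int e^{a\Xi_\tau}d\nu_1\leq I_1\,e^{(C_1-K/2)aN\gamma},\\
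\int_Be^{-a(S_\tau-Nm_\tau)}&\geq I_2\int e^{-a\Xi_\tau}d\nu_2\geq I_2\,e^{-C_1aN\gamma}.
\end{align*}
The map $\theta\mapsto u^*+(\theta-u^*)/48$ sends $B$ into $B$, and by convexity it divides $\Phi$ by at least $48$. Hence $I_2\geq48^{-d}I_1\geq e^{-4aN\gamma}I_1$. The second draw therefore has $\Phi(\theta)>K\gamma$ with probability at most $e^{(2C_1+4-K/2)aN\gamma}=e^{-aN\gamma}$.

If $\Phi(\theta)\leq K\gamma$, there is $u\in V$ with $\bar\ell(u)-\bar\ell^*\leq K\gamma$ and $\norm{\theta-u}^2\leq24K\gamma\leq1/64$. The point $y=x+ru$ has the required properties.
\end{proof}

It remains to choose the parameters along the descent. If $\mu>0$, the growth and Lipschitz conditions give $\norm{y-x^*}\leq2G/\mu$ on $W$. Decreasing $D$ if necessary, we may thus assume that $\mu D\leq4G$. Let $r_j=2^{-j}D$ and $C_2=2\cdot10^7K$. Let $j_0$ be the smallest $j\geq0$ with $\mu r_j\leq C_2R$, so that $j_0=0$ when $\mu=0$. The steps near $j_0$ determine the final error, and they receive the largest shares of the privacy budget. We set $J=j_0+\lceil\log_2((e+G/\sigma)/\Delta)\rceil$ and, for $0\leq j<J$,
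\[
k_j=1+|j-j_0|,\qquad a_j=\frac{\eps}{400\min\{k_j^2,J\}},\qquad\gamma_j=\eta+\frac{10(d+k_j+t)}{a_jN}.
\]
All the steps use the same data. To control this dependence, we round the iterates to the grids $\Gamma_j=(r_j/\lceil\sqrt d\rceil)\mathbb Z^d$.

\medskip
\begin{algorithm}[H]
\For{$j=0,\ldots,J-1$}{
Let $b_{j+1}$ be a point of $\Gamma_{j+1}$ closest to \texttt{Step}$(x_j,r_j,\gamma_j,a_j)$\;
$x_{j+1}\leftarrow\Pi_W(b_{j+1})$\;}
\Return $b_J$ and $x_J$\;
\caption{The descent with exact draws, started at $x_0$}\label{algo:ideal}
\end{algorithm}
\medskip

\begin{Proposition}\label{prop:ideal}
Under the hypotheses of Theorem~\ref{theo:main}, Algorithm~\ref{algo:ideal} is $(\eps/2)$-DP, and $F(x_J)-F^*\leq C\min\{DR,R^2/\mu\}$ with probability at least $1-\beta/2$.
\end{Proposition}

\begin{proof}
Each value of $k_j$ occurs at most twice, so $\sum_ja_j\leq\eps(\pi^2/3+1)/400\leq\eps/72$. Privacy follows from Lemma~\ref{lem:det} by composition.

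\emph{The parameters.} Let $s=\eps N/(d+t)$. Then $s\geq C_0$ and $s\geq1/\Delta$. Since $R\geq\sigma\Delta$ and $\mu D\leq4G$, we have $\kappa\leq J\leq C(\kappa+\log s)$. Hence, by \eqref{eq:burn},
\begin{equation}\label{eq:J}
\frac{J(d+J+t)}{\eps N}\leq C\Big(\frac1{C_0}+\frac{\log^2s}{s}\Big),
\end{equation}
and the right-hand side is as small as we wish when $C_0$ is large. As $k_j\leq J$, this gives $\gamma_j\leq\gamma_0$, so Proposition~\ref{prop:step} applies at each step. The definitions also give
\begin{equation}\label{eq:gamma}
N\gamma_j\geq4000\,k_j(d+k_j+t),\qquad\gamma_j\leq8000\,k_j^3\Delta,\qquad\sigma\gamma_j^{1-1/p}\leq8000\,k_j^3R .
\end{equation}

\emph{A single event for all steps.} Let $\cX_0=\{x_0\}$ and, for $j\geq1$, let $\cX_j=\Pi_W\big(\Gamma_j\cap B(x^*,2^{k_j+1}r_j)\big)$. These sets are deterministic. Comparing volumes and using $\mathrm{vol}(B)\leq(2\pi e/d)^{d/2}$, we find $|\cX_j|\leq(20\cdot2^{k_j})^d\leq e^{4dk_j}$. Let $\cE$ be the intersection of the events $\cE(x,r_j,\gamma_j,a_j)$ over $j<J$ and $x\in\cX_j$. By \eqref{eq:gamma}, $\bP[\cE^c]\leq\beta\sum_je^{-10k_j}$.

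Say that step $j$ \emph{succeeds} if its output is within $r_j/8$ of a point $y_j\in W$ satisfying \eqref{eq:success}. On $\cE$, and given any past with $x_j\in\cX_j$, step $j$ fails with probability at most
\[
e^{-a_jN\gamma_j}+(2T+1)e^{-a_jN/2}\leq2\beta e^{-10k_j}.
\]
For the second term we used $a_jN\geq\eps N/(400J)$, $\log(2T+1)\leq CJ$ and \eqref{eq:J}. We show below that $x_j\in\cX_j$ as long as the previous steps succeed. It follows that all the steps succeed with probability at least $1-3\beta\sum_je^{-10k_j}\geq1-\beta/2$.

Rounding moves a point by at most $r_j/4$. So we always have $\norm{b_{j+1}-x_j}\leq5r_j/4$, and success gives $\norm{b_{j+1}-y_j}\leq3r_j/8$. Recall also that $\Pi_W$ does not increase distances to points of $W$.

\emph{Steps $j<j_0$.} We prove by induction that $\norm{x_j-x^*}\leq r_j$ for $j\leq j_0$. This is clear for $j=0$. If it holds for some $j<j_0$, then $\mu r_j>2^{k_j-2}C_2R$, and \eqref{eq:success} and \eqref{eq:gamma} give
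\[
\frac\mu2\norm{y_j-x^*}^2\leq F(y_j)-F^*\leq8000Kk_j^3r_jR\leq\frac{\mu r_j^2}{128},
\]
where we used $k^32^{2-k}\leq16$ for all integers $k\geq1$. Thus $\norm{y_j-x^*}\leq r_j/8$ and $\norm{b_{j+1}-x^*}\leq r_{j+1}$. This completes the induction and shows that $x_{j+1}\in\cX_{j+1}$.

\emph{Steps $j\geq j_0$.} For $j_0<j<J$ we have $\norm{b_j-x^*}\leq r_{j_0}+\frac54\sum_{i\geq j_0}r_i\leq4r_{j_0}=2^{k_j+1}r_j$, so again $x_j\in\cX_j$. Let $F_j=\min_{W\cap B(x_j,r_j)}F$, so that $F_{j_0}=F^*$. If step $j$ succeeds, then $y_j\in B(x_{j+1},r_{j+1})$, and so $F_{j+1}\leq F_j+8000Kk_j^3r_jR$. Finally $Gr_J\leq\sigma\Delta r_{j_0}\leq Rr_{j_0}$. Therefore
\[
F(x_J)-F^*\leq Gr_J+F_J-F^*\leq Rr_{j_0}\Big(1+8000K\sum_{k\geq1}k^32^{1-k}\Big)\leq CRr_{j_0}.
\]
Since $r_{j_0}\leq\min\{D,C_2R/\mu\}$, the proof is complete.
\end{proof}

\section{Solving the program \eqref{eq:score} and sampling approximately}
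\label{sec:comp}

This section shows that \texttt{Step} can be simulated quickly, with an exponentially small error. Nothing is assumed on the law of the data. By ``polynomial'' we mean polynomial in $N$, $d$, $\kappa$, $\log(D/\rho)$ and $\log(1/\xi)$, where $\xi\in(0,1/2)$ is the required accuracy.

\begin{Proposition}\label{prop:sample}
For every dataset and every $a\leq1$, one can draw in polynomial time a point of $B(x,r)$ whose law is within $\xi$, in total variation, of the law of \textup{\texttt{Step}}$(x,r,\gamma,a)$.
\end{Proposition}

We first explain how to evaluate the score. No Lipschitz bound on the individual losses is needed.

\begin{Lemma}\label{lem:eval}
For $\theta\in B$ and $|\tau|\leq T+1$, the value $S_\tau(\theta)$ can be computed within $\xi$ in deterministic polynomial time.
\end{Lemma}

\begin{proof}
Tameness is checked directly, and each observation which is not tame contributes $-4$. The remaining part of the score is the infimum of $\sum_is_i$ over $M\in\cM(\theta)$ and, for each tame $Z_i$, over $w_i\in[0,1]$, $v_i\in w_iV$ and $s_i\in[-4,H]$, subject to
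\[
s_i\geq w_i\big(\ell_{Z_i}(v_i/w_i)-\tau\big)+4(1-w_i)+(\theta-v_i)^\top M^{-1}(\theta-v_i).
\]
Here $H=G/\sigma+|\tau|+6d+5$. This cap does not change the infimum, since $\psi_{z,\tau}\leq5$. The feasible set is convex and has diameter $\poly(N,H)$. A separation oracle for it is obtained from $\Pi_W$, $f$, $\nabla f$ and linear algebra.

The feasible set also contains a ball of radius $c\rho/(dD)$. Indeed, $\cM(\theta)$ contains the Frobenius ball of radius $1/d$ around $\theta\theta^\top+2I_d/d$. Suppose that $w_i\in[1/2,1]$ and that $v_i/w_i$ lies in the convex hull of the points $o\pm(\rho/D)e_k$, which contains $B(o,\rho/(D\sqrt d))$. By tameness, convexity and $M\succeq I_d/d$, the right-hand side of the constraint is at most $H-1$, so every $s_i\in[H-1,H]$ is feasible.

The ellipsoid method \cite{GLS88} minimizes a linear function over such a set in time polynomial in the dimension and in the logarithms of the two radii and of the accuracy.
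\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
We use the same observation twice. Suppose that a law on an interval of $\mathbb Z$ or $\bR$ has density proportional to $e^{-U}$, and that we know polynomially many subintervals, covering it, on each of which $U$ varies by $O(1)$. Rejection sampling from a step function then accepts with probability at least $c$. Evaluating $U$ within $\xi'$ and stopping after $C\log(1/\xi')$ trials changes the resulting law by $O(\xi')$ in total variation.

\emph{The level.} The map $\tau\mapsto S_\tau(0)$ is non-increasing with values in $[-4N,5N]$. For each integer $k$ in this range, a binary search with evaluations of accuracy $1$ finds a cut of $[-T,T+1]$ such that $S_\tau(0)\geq k-1$ on its left and $S_\tau(0)\leq k+1$ on its right. These cuts and their shifts by one define $O(N)$ intervals, on each of which $\max\{S_{\tau+1}(0),-S_\tau(0)\}$ varies by $O(1)$. The observation applies.

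\emph{The point.} We use the following special case of the mixing theorem of Lov\'asz and Vempala \cite{LV06}. If $U$ is convex and $L$-Lipschitz on $B$, the hit-and-run walk for the density proportional to $e^{-U}$, started from the uniform law on $B$, is within $\xi$ of its target in total variation after $\poly(d,L,\log(1/\xi))$ moves. By Lemma~\ref{lem:det}, this holds for $U=aS_\tau$ with $L=9N$. Each move samples $e^{-U}$ on a random chord of $B$. Cutting the chord into $18N$ equal pieces, the observation applies again.

We take $\xi'$ equal to $c\xi$ divided by the number of moves, evaluate the score by Lemma~\ref{lem:eval}, and add up the errors.
\end{proof}

\section{The final algorithm and its privacy: proof of Theorem~\ref{theo:main}}
\label{sec:final}

A small error in total variation does not preserve pure privacy. On a finite set of outputs, the standard remedy is to mix with the uniform law (see \cite{LWMW25}). Each iteration moves the current point by at most $5r_j/4$, so $b_J$ always belongs to
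\[
\Omega=\Gamma_J\cap\big(x_0+[-3D,3D]^d\big),\qquad\text{and}\qquad\log|\Omega|\leq Cd(J+\log d).
\]

\medskip
\begin{algorithm}[H]
$\xi\leftarrow\eps\beta/(32|\Omega|)$\;
Run Algorithm~\ref{algo:ideal}, simulating each \texttt{Step} within $\xi/J$ by Proposition~\ref{prop:sample}, and set $b\leftarrow b_J$\;
With probability $\beta/4$, replace $b$ by a uniform point of $\Omega$\;
\Return $\hat x=\Pi_W(b)$\;
\caption{Final algorithm}\label{algo:final}
\end{algorithm}
\medskip

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Fix a dataset. Let $P'$ be the law of $b$, and let $P$ be the law it would have if the draws of line~2 were exact. By Proposition~\ref{prop:ideal}, the mechanism with law $P$ is $(\eps/2)$-DP. For every $\omega\in\Omega$ we have $P(\omega)\geq\beta/(4|\Omega|)$, and so
\[
|P'(\omega)-P(\omega)|\leq\xi\leq(\eps/8)P(\omega).
\]
Replacing one observation thus multiplies $P'(\omega)$ by at most $e^{\eps/2}(1+\eps/8)/(1-\eps/8)\leq e^\eps$. This proves privacy.

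By Proposition~\ref{prop:ideal}, the risk bound fails with probability at most $\beta/2+\xi+\beta/4\leq\beta$.

By \eqref{eq:burn} and \eqref{eq:J}, each of $d$, $\kappa$, $t$, $1/\eps$ and $J$ is at most $N$. Hence $\log(J/\xi)=\poly(N)$, and Proposition~\ref{prop:sample} gives the running time.
\end{proof}

\section{Optimality of the rate}
\label{sec:lower}

The bound $DR$ cannot be improved, even for linear losses and with unlimited computation. The proof is the usual packing argument from private mean estimation \cite{BD14,KSU20,HKM22,Low26a}. We include it to cover the three terms of $\Delta$ together.

\begin{Proposition}\label{prop:lower}
Let $\eps\leq1$, $\beta\leq1/8$, $G\geq\sigma$ and $\mu=0$. Let $W$ be a ball of diameter $D$ and $f(y,z)=-\inr{y,z}$. For every $\eps$-DP algorithm, there are a law and an adversary satisfying Assumption~\ref{assum} for which
\[
\bP\big[F(\hat x)-F^*\geq c\,\sigma D\min\{\Delta,1\}^{1-1/p}\big]>\beta .
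\]
\end{Proposition}

\begin{proof}
By translation and scaling we may take $W=B$. Choose $2^d$ unit vectors $v$ at mutual distances at least $1/2$. The caps $A_v=\{y\in B:\inr{y,v}>31/32\}$ are disjoint. So for some $v$, the output on the dataset $(0,\ldots,0)$ falls in $A_v$ with probability at most $2^{-d}$.

For $q\in(0,1]$, let $Z=(\sigma/2)q^{-1/p}v$ with probability $q$, and $Z=0$ otherwise. Assumption~\ref{assum} holds, and every point outside $A_v$ has excess risk at least $\sigma q^{1-1/p}/64$. Let $n$ be the number of non-zero clean observations, which is binomial with parameters $(N,q)$. Without outliers, applying the definition of privacy $n$ times gives
\[
\bP[\hat x\in A_v]\leq2^{-d}\,\E e^{\eps n}\leq2^{-d}e^{2\eps qN},\qquad\bP[\hat x\notin A_v]\geq\tfrac12\E e^{-\eps n}\geq\tfrac12e^{-\eps qN}.
\]
Hence $\bP[\hat x\notin A_v]>\beta$ if $q\leq d/(10\eps N)$, and also if $q\leq\log(1/(2\beta))/(2\eps N)$. If $q\leq\eta/2$, then with probability at least $1/2$ the adversary can replace all the non-zero observations by $0$, so that $\bP[\hat x\notin A_v]\geq1/4$. The largest of these three thresholds is at least $c\Delta$. We take $q$ equal to this threshold, or to $1$ if it exceeds $1$.
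\end{proof}

\begin{Remark}[Minimal sample size]\label{rem:burn}
On the same ball, take $f(y,z)=G\norm{y-z}$ with $Z$ deterministic, so that Assumption~\ref{assum} holds for every $\sigma$. An excess risk less than $\alpha$ locates $Z$ within distance less than $\alpha/G$. The ball contains $(GD/(4\alpha))^d$ points at mutual distances at least $2\alpha/G$, and the output laws on any two datasets are within a factor $e^{\eps N}$. Success with probability $1/2$ thus forces $\eps N\geq d\log(GD/(4\alpha))-\log2$. For $\alpha$ of order $\sigma D$ and large $G/\sigma$, this is the term $\kappa d$ in \eqref{eq:burn}.
\end{Remark}

\end{document}
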